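\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\conv}{\operatorname{conv}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Convexity of $C$-Numerical Ranges in von Neumann Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $C$-numerical range of an element $A$ of a von Neumann factor $M$ is the
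image of the unitary orbit of $A$ under a normal functional, such as
$\tau(C\,\cdot\,)$ for a trace $\tau$. In a $\mathrm{II}_1$ factor its closure
is known to be convex if $C$ is self-adjoint. We determine the factors in which
convexity holds without any hypothesis on the operator or the functional.

Let $M$ be an infinite-dimensional factor of any type with separable predual.
Then all $C$-numerical ranges in $M$ have convex closure if and only if $M$ is
not full. For $\mathrm{II}_1$ factors this characterises property $\Gamma$ of
Murray and von Neumann. More precisely, in a non-full factor every joint
$C$-numerical range contains the relative interior of its convex hull, whereas
every full factor has a $C$-numerical range whose closure meets a supporting
line in exactly two points. The same dichotomy governs the convexity of weak
closures of unitary orbits. Both cases are illustrated by one explicit
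$(10\times10)$ operator matrix.
\end{abstract}

\section{Introduction}\label{sec:1}

The values that an expectation can take under coherent control of a quantum
system form the image of a unitary orbit under a linear functional. For finitely
many levels this set is the classical $C$-numerical range \cite{li}. Choosing the
control at random replaces the set by its convex hull. Hence the set is convex
precisely when randomisation reaches no new values. For subsystems with
infinitely many degrees of freedom, such as half of a spin chain, the observables
and the available unitaries belong to a von Neumann factor, which need not be of
type I. It is therefore natural to ask how convexity depends on the factor.

To state the problem, let $M$ be a factor with unitary group $U(M)$ and predual
$M_*$. Throughout the paper, factors have separable predual. For $A\in M$ and
$\varphi\in M_*$ we call
\begin{equation}\label{eq:def}
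W_M(\varphi,A):=\big\{\varphi(U^*AU)\;\big|\;U\in U(M)\big\}\subset\C
\end{equation}
a \emph{$C$-numerical range in $M$}. If $M$ carries a trace $\tau$ and
$\varphi=\tau(C\,\cdot\,)$, we also write $W_M(C,A)$. For tuples
$\boldsymbol\varphi\in M_*^d$ and $\boldsymbol A\in M^d$, the \emph{joint
$C$-numerical range} is
\begin{equation}\label{eq:joint}
W_M(\boldsymbol\varphi,\boldsymbol A):=
\big\{\big(\varphi_1(U^*A_1U),\dots,\varphi_d(U^*A_dU)\big)\;\big|\;U\in U(M)\big\}
\subset\C^d .
\end{equation}

The convexity theorems of Westwick \cite{westwick} for matrices, of Dykema and
Skoufranis \cite{ds} for $\mathrm{II}_1$ factors, and of Dirr and vom Ende
\cite{dve} for $B(\mathcal H)$ all assume that one of the two data is
self-adjoint, up to an affine change. For matrices of order at least three this
assumption cannot be dropped. The usual matrix counterexample, however, becomes
convex inside every $\mathrm{II}_1$ factor, see Example \ref{ex:1}. This leaves
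the following problem, which to our knowledge has not been answered even for
$\mathrm{II}_1$ factors: \emph{in which factors do all $C$-numerical ranges have
convex closure?}

The aim of this paper is to solve this problem for factors of all types. Section
\ref{sec:2} opens with the known convexity theorems and the facts on full factors
that we need. Subsection \ref{subsec:basic} relates the problem to weak closures
of unitary orbits. Subsection \ref{subsec:main} contains the main result, Theorem
\ref{thm:main}, and proves its positive part by a topological argument. Section
\ref{sec:3} completes the proof by constructing a non-convex range in every
infinite-dimensional full factor. It ends with an example which separates a free
group factor from the hyperfinite $\mathrm{II}_1$ factor. Section \ref{sec:4}
lists some remaining questions, and two routine lemmas are proved in the appendix.

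\section{The $C$-Numerical Range in a Factor}\label{sec:2}

The weak and strong operator topologies will only be used on bounded sets, where
they do not depend on the choice of a faithful normal representation. If $\psi$
is a faithful normal state, a bounded sequence $(y_n)$ tends to zero strongly if
and only if $\psi(y_n^*y_n)\to0$. We write $\Re Y:=(Y+Y^*)/2$ and
$[X,Y]:=XY-YX$. In a $\mathrm{II}_1$ factor, $\tau$ is the tracial state and
$\|y\|_2:=\tau(y^*y)^{1/2}$.

\subsection*{Convexity Theorems and Full Factors: A Short Survey}

For $M=M_n(\C)$ and a rank-one projection $C$, convexity of $W_M(C,A)$ is the
Toeplitz--Hausdorff theorem. Westwick \cite{westwick} extended it to all
Hermitian $C$ and showed that it fails for general normal matrices of order
$n\geq3$. For arbitrary matrices the range is still star-shaped, by a theorem of
Cheung and Tsing \cite{ct}. For $M=B(\mathcal H)$ and $C$ of trace class, Dirr and
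vom Ende \cite{dve} proved that the closure is star-shaped, and that it is convex
if $C$ is normal with collinear eigenvalues. The work closest to ours is that of
Dykema and Skoufranis \cite{ds}. They introduced $C$-numerical ranges in
$\mathrm{II}_1$ factors for self-adjoint $C$ and obtained compact convex sets in
every such factor.

The property which decides the general case comes from the theory of central
sequences. A bounded sequence $(x_n)$ in $M$ is \emph{centralising} if
\begin{equation}\label{eq:centralising}
\sup_{\|w\|\leq1}\big|\varphi(x_nw)-\varphi(wx_n)\big|\longrightarrow0
\quad\text{for all }\varphi\in M_* .
\end{equation}
It is \emph{trivial} if $x_n-\lambda_n1\to0$ $*$-strongly for suitable scalars
$\lambda_n$. Following Connes \cite{connes}, a factor is \emph{full} if all its
centralising sequences are trivial. Factors of type I and the free group factors
are full, while the hyperfinite $\mathrm{II}_1$ factor $R$ is not. We shall use
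the following three results.

\begin{theorem}[{\cite[Sections 2--3]{connes}, \cite[Chapter XIV]{takesaki}}]
\label{thm:connes}
A factor fails to be full if and only if it contains a centralising sequence of
projections which converges weakly to $\lambda1$ for some $0<\lambda<1$. A
$\mathrm{II}_1$ factor $M$ fails to be full if and only if it has property
$\Gamma$, that is, there are projections $p_n$ of trace $1/2$ with
$\|[p_n,x]\|_2\to0$ for all $x\in M$.
\end{theorem}

\begin{theorem}[\cite{marrakchi}]\label{thm:marrakchi}
Let $N$ be a full factor acting in standard form on $L^2(N)$. Then the
$C^*$-algebra generated by $N$ and $N'$ contains the compact operators.
\end{theorem}

\begin{theorem}[{\cite[Lemma 2.7]{ioana}}]\label{thm:ioana}
Let $Q$ be a von Neumann subalgebra of a $\mathrm{II}_1$ factor $N$, and let
$N^\omega$ be the tracial ultrapower along a free ultrafilter $\omega$ on $\N$.
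Then there is a projection $z\in Q'\cap N$, central in $Q'\cap N^\omega$, such
that $(Q'\cap N^\omega)(1-z)$ is diffuse, while $(Q'\cap N^\omega)z$ is atomic and
equal to $(Q'\cap N)z$.
\end{theorem}

We also need Wogen's theorem \cite{wogen} that a properly infinite factor is
generated by a single operator, and hence by two unitaries.

\subsection{Basic Properties}\label{subsec:basic}

We begin with an example which shows that non-convexity need not survive the
embedding of a matrix algebra into a factor.

\begin{example}\label{ex:1}
Let $\eta:=\e^{2\pi\ri/3}$ and $A:=C:=\diag(1,\eta,\eta^2)$. For $U\in U(3)$ we have
\[
\tfrac13\tr(CU^*AU)=\tfrac13\sum_{i,j=0}^2|U_{ij}|^2\eta^{i+j}.
\]
The permutation matrices $P_k$ of the maps $j\mapsto k-j \pmod 3$ give the values
$\eta^k$, and the other three permutations give $0$. By Birkhoff's theorem, the
range lies in the triangle with vertices $1,\eta,\eta^2$. The value $(1+\eta)/2$
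would require $(|U_{ij}|^2)=(P_0+P_1)/2$. Two rows of $U$ would then overlap in
exactly one position, contrary to orthogonality. So the range is not convex.

Now write a $\mathrm{II}_1$ factor as $M=M_3(\C)\otimes N$. If $p_0,p_1,p_2\in N$
are projections with sum $1$, the unitary $\sum_kP_k\otimes p_k$ gives the value
$\sum_k\tau(p_k)\eta^k$. Birkhoff's theorem still applies, so
$W_M(C\otimes1,A\otimes1)$ is the whole triangle, whatever $M$ may be.
\end{example}

Let $\mathcal O(A):=\{U^*AU\mid U\in U(M)\}$ denote the unitary orbit of $A$. Its
weak closure is linked to the ranges \eqref{eq:def} and \eqref{eq:joint} as
follows.

\begin{lemma}\label{lem:orbit}
The weak closure of $\mathcal O(A)$ is convex if and only if
$W_M(\boldsymbol\varphi,(A,\dots,A))$ has convex closure for all $d\geq1$ and all
$\boldsymbol\varphi\in M_*^d$.
\end{lemma}

\begin{proof}
The weak closure is compact, so its image under $\boldsymbol\varphi$ is the
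closure of the joint range. This gives one implication. Conversely, if all these
closures are convex, then every weak neighbourhood of a point of
$\conv\mathcal O(A)$ meets $\mathcal O(A)$. Thus $\mathcal O(A)$ and
$\conv\mathcal O(A)$ have the same weak closure.
\end{proof}

\subsection{An Extension of the Toeplitz--Hausdorff Theorem}\label{subsec:main}

We can now state the main result. Relative interiors are taken in the real affine
hull.

\begin{theorem}\label{thm:main}
For an infinite-dimensional factor $M$ with separable predual, the following
conditions are equivalent:
\begin{enumerate}
\item $M$ is not full.
\item Every joint $C$-numerical range in $M$ contains the relative interior of
its convex hull.
\item The unitary orbit of every element of $M$ has convex weak closure.
\item The closure of $W_M(\varphi,A)$ is convex for all $\varphi\in M_*$ and
$A\in M$.
\end{enumerate}
If $M$ is of type $\mathrm{II}_1$, they are also equivalent to each of the
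following:
\begin{enumerate}
\item[(e)] The closure of $W_M(C,A)$ is convex for all $C,A\in M$.
\item[(f)] $M$ has property $\Gamma$.
\end{enumerate}
\end{theorem}

The positive part rests on gluing two unitaries along an almost central
projection. This device is familiar, for instance from Brown's convex structure
on spaces of embeddings \cite{brown}. To attain values exactly, we apply it to
continuous families. Fix $\boldsymbol\varphi$ and $\boldsymbol A$, and for
self-adjoint $H\in M$ put
\[
F(H):=\big(\varphi_k(\e^{-\ri H}A_k\e^{\ri H})\big)_{k=1}^d\in\C^d .
\]
Every unitary in $M$ has the form $\e^{\ri H}$, so the image of $F$ is
$W_M(\boldsymbol\varphi,\boldsymbol A)$. Moreover, $F$ is Lipschitz for the operator
norm. For a compact metric space $Y$, let $\mathcal F(Y)$ be the uniform closure of
the set of maps $F\circ H\colon Y\to\C^d$, where $H$ runs through the
norm-continuous maps from $Y$ to the self-adjoint part of $M$.

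\begin{lemma}\label{lem:mix}
If $M$ is not full, then $\mathcal F(Y)$ is convex.
\end{lemma}

\begin{proof}
Take $(p_n)$ and $\lambda$ from the first statement of Theorem \ref{thm:connes}.
Given continuous self-adjoint maps $H,K$ on $Y$, define
\[
L_n(y):=p_nH(y)p_n+(1-p_n)K(y)(1-p_n).
\]
For fixed $y$, Lemma \ref{lem:A1} in the appendix shows that
\[
\e^{-\ri L_n(y)}A_k\e^{\ri L_n(y)}
-p_n\e^{-\ri H(y)}A_k\e^{\ri H(y)}-(1-p_n)\e^{-\ri K(y)}A_k\e^{\ri K(y)}
\]
tends to zero strongly. Since $p_n\to\lambda1$ weakly, we get
\[
F(L_n(y))\longrightarrow\lambda F(H(y))+(1-\lambda)F(K(y)).
\]
The maps $L_n$ are equicontinuous, so the convergence is uniform on $Y$. It
follows that $\lambda f+(1-\lambda)g\in\mathcal F(Y)$ for all
$f,g\in\mathcal F(Y)$.

Consequently, the closed set $\{t\in[0,1]\mid tf+(1-t)g\in\mathcal F(Y)\}$ contains
$0$, $1$, and a point strictly between any two of its points. Hence it equals
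$[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) $\Longrightarrow$ (b): Let $W:=W_M(\boldsymbol\varphi,\boldsymbol A)$, let
$\mathcal E$ be its affine hull, and let $z$ be a relative interior point of
$\conv W$. Choose a closed ball $Y\subset\mathcal E$ with centre $z$ and radius
$\rho>0$ which lies in a simplex contained in $\conv W$. Each vertex of the simplex
is a finite convex combination of points of $W$. Barycentric coordinates therefore
give self-adjoint $H_0,\dots,H_m\in M$ and continuous functions
$t_0,\dots,t_m\geq0$ on $Y$ such that
\[
\sum_{i=0}^mt_i(y)=1\quad\text{and}\quad\sum_{i=0}^mt_i(y)F(H_i)=y
\quad\text{for all }y\in Y .
\]
By Lemma \ref{lem:A2} in the appendix, the inclusion map $y\mapsto y$ lies in the
closed convex hull of $\mathcal F(Y)$. By Lemma \ref{lem:mix}, it lies in
$\mathcal F(Y)$. So there is a continuous $H$ with $|F(H(y))-y|\leq\rho$ on $Y$.
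Since $F$ takes its values in $\mathcal E$, the map
\[
y\longmapsto z+y-F(H(y))
\]
sends $Y$ into itself. Brouwer's theorem provides a fixed point $y_0$, and then
$z=F(H(y_0))\in W$.

\medskip\noindent
(b) $\Longrightarrow$ (c) $\Longrightarrow$ (d): The relative interior of a
non-empty convex subset of $\C^d$ is dense in it. Thus (b) implies that all joint
ranges have convex closure, and both implications follow from Lemma
\ref{lem:orbit}.

\medskip\noindent
In the $\mathrm{II}_1$ case, (d) contains (e), and (a) is equivalent to (f) by
Theorem \ref{thm:connes}. The remaining implications (d) $\Longrightarrow$ (a) and
(e) $\Longrightarrow$ (a) are the content of Theorem \ref{thm:full} below.
\end{proof}

\begin{corollary}
Conditions (b), (c) and (d) hold in $R$, and in $N\mathbin{\bar\otimes}R$ for every
factor $N$.
\end{corollary}

\begin{proof}
If $(p_n)$ is a non-trivial centralising sequence in $R$, then $(1\otimes p_n)$ is
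one in $N\mathbin{\bar\otimes}R$, because product functionals span a dense subspace
of the predual.
\end{proof}

\begin{remark}
Condition (b) says that a range can differ from its convex hull only on the
relative boundary. This exception is unavoidable, see Corollary
\ref{cor:boundary}.
\end{remark}

\section{The $C$-Numerical Range in a Full Factor}\label{sec:3}

Fullness is defined by testing against the whole algebra, whereas a $C$-numerical
range involves one operator and one functional. We first reduce fullness to a
condition on finitely many unitaries, and then encode these unitaries in a single
range.

We call unitaries $u_1,\dots,u_m$ in a factor $N$ a \emph{rigid family} if the
following holds. Whenever $(x_n)$ is a bounded sequence in $N$ and
$[x_n,u_k]\to0$ strongly for all $k$, there is a bounded sequence of scalars
$\lambda_n$ with $x_n-\lambda_n1\to0$ strongly.

\begin{lemma}\label{lem:infinite}
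Every properly infinite full factor $N$ contains a finite rigid family.
\end{lemma}

\begin{proof}
Let $N$ act in standard form, let $\xi$ be a cyclic and separating unit vector, and
let $P_\xi$ be the projection onto $\C\xi$. By Theorem \ref{thm:marrakchi} there is
a self-adjoint finite sum $Z=\sum_la_lb_l$, with $a_l\in N$ and $b_l\in N'$, such
that $\|Z-P_\xi\|<1/2$. Then $1/2$ is not in the spectrum of $Z$, and the spectral
projection of $Z$ for $(1/2,\infty)$ has rank one.

Choose unitaries $u_1,\dots,u_m\in N$ which generate $N$ and whose linear span
contains all $a_l$. This is possible by Wogen's theorem. The $C^*$-algebra
$\mathcal B$ generated by the $u_k$ and $N'$ is irreducible, and it contains the
above rank-one projection. Hence it contains all compact operators, in particular
$P_\xi$.

Now let $(x_n)$ be bounded in $N$ with $[x_n,u_k]\to0$ strongly. The operators $b$
on $L^2(N)$ with $[x_n,b]\to0$ strongly form a norm-closed algebra. It contains
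$N'$ and the $u_k$. It also contains the $u_k^*$, because
$[x_n,u_k^*]=-u_k^*[x_n,u_k]u_k^*$. So it contains $\mathcal B$, and
\[
x_n\xi-\langle x_n\xi,\xi\rangle\xi=[x_n,P_\xi]\xi\longrightarrow0 .
\]
As $\xi$ is separating, $x_n-\langle x_n\xi,\xi\rangle1\to0$ strongly.
\end{proof}

For a $\mathrm{II}_1$ factor, finiteness of the family is not enough. Our
construction needs a rigid family in a corner of $M$, and the size of that corner
depends on the size of the family. We therefore need a bound that is independent
of the factor. The proof stores many block-diagonal operators in one matrix, a
technique known from the generator problem \cite{dssw,shen}.

\begin{lemma}\label{lem:finite}
Every full $\mathrm{II}_1$ factor $N$ contains a rigid family of eight unitaries.
\end{lemma}

\begin{proof}
Fix a free ultrafilter $\omega$. An \emph{$n$-partition} is a family
$p=(p_1,\dots,p_n)$ of projections of trace $1/n$ with sum $1$. The map
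$E_p(x):=\sum_ap_axp_a$ is an orthogonal projection for $\|\cdot\|_2$. Call a finite
set $\mathcal S\subset N$ \emph{divisible} if for all $n\geq1$ and $\delta>0$ there
is an $n$-partition $p$ in $N$ with $\|x-E_p(x)\|_2<\delta$ for all
$x\in\mathcal S$.

If $Q\subset N$ is a von Neumann subalgebra and $Q'\cap N^\omega$ is diffuse, then
every finite subset of $Q$ is divisible. Indeed, $Q'\cap N^\omega$ contains an
$n$-partition, and this lifts to a sequence of $n$-partitions in $N$.

\medskip\noindent
\emph{Step 1.} We claim that some five unitaries generate a von Neumann algebra $Q$
for which $Q'\cap N^\omega$ is not diffuse. Suppose otherwise. We show by induction
that every finite set of unitaries is divisible. For a single unitary this follows
from the preceding observation.

Assume that $\{u_1,\dots,u_j\}$ is divisible, and let a further unitary $u$, an
integer $n$ and $\delta>0$ be given. Choose a $j$-partition $p$ such that
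$y_i:=E_p(u_i)$ satisfies $\|u_i-y_i\|_2<\delta/2$ for $i=1,\dots,j$. Take matrix
units $(f_{ab})_{a,b=1}^j$ in $N$ with $f_{aa}=p_a$, and put
\[
T:=\sum_{i,a=1}^jf_{ia}\,y_i .
\]
Each $y_i$ commutes with each $p_a$. Hence $f_{ai}Tp_a=p_ay_i$, and so
\[
y_i=\sum_{a=1}^jf_{ai}Tp_a .
\]
The von Neumann algebra $Q$ generated by the $f_{ab}$, $T$ and $u$ thus contains
$y_1,\dots,y_j$. It is generated by five unitaries: two for the matrix units, one
each for the real and imaginary parts of $T$, and $u$. By our assumption,
$\{y_1,\dots,y_j,u\}$ is divisible. Choose an $n$-partition $q$ for this set with
tolerance $\delta/2$. Then
\[
\|u_i-E_q(u_i)\|_2\leq\|u_i-y_i\|_2+\|y_i-E_q(y_i)\|_2<\delta ,
\]
which completes the induction.

Now take $n=2$ and apply the conclusion to the initial segments of a
$\|\cdot\|_2$-dense sequence of unitaries. This shows that $N$ has property
$\Gamma$, contrary to fullness. The claim follows.

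\medskip\noindent
\emph{Step 2.} Let $Q$ be as in Step 1. By Theorem \ref{thm:ioana} there is a
non-zero projection $p\in Q'\cap N$ with $p(Q'\cap N^\omega)p=\C p$. Choose a finite
system of matrix units $(f_{ab})$ in $N$ with $\sum_af_{aa}=1$ and $f_{11}\leq p$.
To the five generators of $Q$, add $2p-1$ and two unitaries which generate the span
of the $f_{ab}$.

If $x\in N^\omega$ commutes with these eight unitaries, then $xp=\lambda p$ for a
scalar $\lambda$. Hence $xf_{11}=\lambda f_{11}$, and
$x=\sum_af_{a1}xf_{11}f_{1a}=\lambda1$.

Finally, let $(x_n)$ be a bounded sequence which asymptotically commutes with the
eight unitaries. A subsequence on which $\|x_n-\tau(x_n)1\|_2$ stays away from zero
would define a non-scalar element of $N^\omega$ commuting with them. So
$\|x_n-\tau(x_n)1\|_2\to0$, and the family is rigid.
\end{proof}

The following theorem is the main result of this section.

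\begin{theorem}\label{thm:full}
Let $M$ be an infinite-dimensional full factor. Then there are $A\in M$,
$\varphi\in M_*$ and $\varepsilon>0$ such that $W_M(\varphi,A)$ lies in the
half-plane $\Re z\leq1$ and
\[
\overline{W_M(\varphi,A)}\cap\{z\mid\Re z=1\}=\{1+\ri\varepsilon,\;1-\ri\varepsilon\}.
\]
In particular, the closure of $W_M(\varphi,A)$ is not convex. If $M$ is of type
$\mathrm{II}_1$, one can take $\varphi=\tau(C\,\cdot\,)$ with $C\in M$.
\end{theorem}

The proof uses an operator whose numerical range touches the sides of a regular
polygon along prescribed, nearly orthogonal subspaces. The rigid family is stored
in the Gram matrix of these subspaces. We first carry out the construction for
arbitrary unitaries.

Let $N$ be a factor with a faithful normal state $\psi$, and let
$u_1,\dots,u_m\in N$ be unitaries, where $m$ is even. Put $r:=m+3$ and
$M:=M_{2r}(N)$. We regard elements of $M$ as $(r\times r)$-matrices, indexed by
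$0,\dots,r-1$, with entries in $M_2(N)$. Let
\[
I:=\begin{bmatrix}1&0\\0&1\end{bmatrix},\qquad
S:=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad
J:=\begin{bmatrix}0&1\\0&0\end{bmatrix}.
\]
Let $X=X^*\in M$ have zero diagonal, and let its only non-zero entries above the
diagonal be
\begin{equation}\label{eq:X}
X_{0j}:=I\quad(1\leq j\leq r-1),\qquad X_{12}:=J,\qquad
X_{1,k+2}:=u_kI\quad(1\leq k\leq m).
\end{equation}
For small $\varepsilon>0$ the operator $G:=1+\varepsilon X$ is positive and
invertible.

Next, let $\zeta_j:=\e^{2\pi\ri j/r}$. Since $r$ is odd, the tangents to the unit
circle at two distinct points $\zeta_i$ and $\zeta_j$ intersect. They meet at
\begin{equation}\label{eq:z}
z_{ij}:=\frac{2\zeta_i\zeta_j}{\zeta_i+\zeta_j},
\qquad\text{where}\quad
\Re(\bar\zeta_iz_{ij})=\Re(\bar\zeta_jz_{ij})=1 .
\end{equation}
Define $B\in M$ by
\[
B_{ij}:=z_{ij}G_{ij}\quad(i\neq j),\qquad B_{jj}:=\zeta_j(I+\ri\varepsilon S).
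\]
Finally, let $\iota_j^+,\iota_j^-\in M_{2r,1}(N)$ be the first and the second
coordinate column of the $j$-th block, and set
\begin{equation}\label{eq:Aphi}
A:=G^{-1/2}BG^{-1/2},\qquad
\varphi(Y):=\frac1r\sum_{j=0}^{r-1}\bar\zeta_j\,
\psi\big((\iota_j^+)^*G^{1/2}YG^{1/2}\iota_j^+\big).
\end{equation}

\begin{proposition}\label{prop:face}
For all sufficiently small $\varepsilon>0$, the set $W:=W_M(\varphi,A)$ has the
following properties.
\begin{enumerate}
\item It lies in the half-plane $\Re z\leq1$ and contains $1\pm\ri\varepsilon$.
\item If $u_1,\dots,u_m$ is a rigid family, then $\overline W$ contains no other
point with real part $1$.
\item If only the scalars in $N$ commute with $u_1,\dots,u_m$, then $W$ contains no
other point with real part $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $e_j\in M$ be the projection onto the $j$-th block, and put
$D_j:=G-\Re(\bar\zeta_jB)$. Since $z_{ab}=z_{ba}$ and $G=G^*$, we have
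\[
(D_j)_{ab}=\big(1-\Re(\bar\zeta_jz_{ab})\big)G_{ab}\quad(a\neq b),
\qquad (D_j)_{jj}=0 .
\]
By \eqref{eq:z}, the $j$-th block row and the $j$-th block column of $D_j$ vanish.
As $\varepsilon\to0$, the operator $D_j$ tends in norm to the block-diagonal matrix
with entries $(1-\Re(\bar\zeta_j\zeta_a))I$. So, for small $\varepsilon$,
\begin{equation}\label{eq:gap}
D_j\geq c\,(1-e_j)\quad\text{for all }j,\qquad
c:=\tfrac12\big(1-\cos\tfrac{2\pi}r\big)>0 .
\end{equation}

For $U\in U(M)$ consider the columns $V_j:=G^{-1/2}UG^{1/2}\iota_j^+$. Their norms
are bounded independently of $U$, and they satisfy
\begin{equation}\label{eq:gram}
V_i^*GV_j=g_{ij}:=(\iota_i^+)^*G\,\iota_j^+ .
\end{equation}
By \eqref{eq:X}, for $j\geq1$ and $1\leq k\leq m$,
\begin{equation}\label{eq:g}
g_{00}=g_{jj}=1,\qquad g_{0j}=\varepsilon,\qquad g_{1,k+2}=\varepsilon u_k,
\qquad g_{12}=0 .
\end{equation}
From \eqref{eq:Aphi} and \eqref{eq:gram} we obtain
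\begin{equation}\label{eq:value}
\varphi(U^*AU)=\frac1r\sum_j\psi(V_j^*\bar\zeta_jBV_j),\qquad
\Re\varphi(U^*AU)=1-\frac1r\sum_j\psi(V_j^*D_jV_j).
\end{equation}
Together with \eqref{eq:gap}, this proves that $\Re z\leq1$ on $W$.

For $U=1$ we have $V_j=\iota_j^+$, and the value is $1+\ri\varepsilon$. To obtain
the second point, let
$\iota^\pm:=(\iota_0^\pm,\dots,\iota_{r-1}^\pm)\in M_{2r,r}(N)$. In each block of
$G$ the two diagonal entries agree. Hence $g:=(g_{ij})$ equals both
$(\iota^+)^*G\iota^+$ and $(\iota^-)^*G\iota^-$, and the operators
\[
T_\pm:=G^{1/2}\iota^\pm g^{-1/2}
\]
are isometries. For small $\varepsilon$, the projection $T_\pm T_\pm^*$ is at norm
distance less than $1$ from $\iota^\pm(\iota^\pm)^*$, so the two are unitarily
equivalent in $M$. The projections $\iota^+(\iota^+)^*$ and $\iota^-(\iota^-)^*$ are
conjugate by a permutation matrix. Therefore $1-T_+T_+^*$ and $1-T_-T_-^*$ are
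equivalent, and the partial isometry $T_-T_+^*$ extends to a unitary $U\in M$. This
unitary satisfies $UG^{1/2}\iota^+=G^{1/2}\iota^-$. Thus $V_j=\iota_j^-$, and the
value is $1-\ri\varepsilon$.

\medskip\noindent
(b) Let $(U_n)$ be unitaries with $\varphi(U_n^*AU_n)\to z$ and $\Re z=1$. We omit
the index $n$, and all limits refer to $n\to\infty$. We shall repeatedly use the
following fact: if $Y$ and $Z$ are bounded sequences and one of them tends to zero
strongly, then $Y^*Z\to0$ weakly.

By \eqref{eq:gap} and \eqref{eq:value}, we have $(1-e_j)V_j\to0$ strongly. Let
$v_j\in M_{2,1}(N)$ be the $j$-th block of $V_j$. Then \eqref{eq:gram} gives
$v_i^*G_{ij}v_j\to g_{ij}$ weakly. By \eqref{eq:g}, this means
\begin{equation}\label{eq:limits}
v_j^*v_j\to1,\qquad v_0^*v_j\to1,\qquad v_1^*u_kv_{k+2}\to u_k,\qquad
v_1^*Jv_2\to0
\end{equation}
weakly, for all $j$ and $k$. Put $v:=v_0$. The first two relations yield
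$(v_j-v)^*(v_j-v)\to0$ weakly, that is, $v_j-v\to0$ strongly. So every $v_j$ in
\eqref{eq:limits} may be replaced by $v$. It follows that
\[
(u_kv-vu_k)^*(u_kv-vu_k)
=v^*v-(v^*u_kv)^*u_k-u_k^*(v^*u_kv)+u_k^*(v^*v)u_k\longrightarrow0
\]
weakly. Thus the two entries $x,y\in N$ of the column $v$ satisfy $[x,u_k]\to0$
and $[y,u_k]\to0$ strongly.

By rigidity, we may pass to a subsequence on which $x\to\alpha1$ and $y\to\beta1$
strongly, with $\alpha,\beta\in\C$. The first and the last relation in
\eqref{eq:limits} now give
\[
|\alpha|^2+|\beta|^2=1\qquad\text{and}\qquad\bar\alpha\beta=0 .
\]
Since $\bar\zeta_jB_{jj}=I+\ri\varepsilon S$, Eq.~\eqref{eq:value} yields
\[
z=\lim\psi\big(v^*(I+\ri\varepsilon S)v\big)
=1+\ri\varepsilon\big(|\alpha|^2-|\beta|^2\big)=1\pm\ri\varepsilon .
\]

\medskip\noindent
(c) Apply the argument for (b) to a constant sequence $U_n=U$. Then $x$ and $y$
commute with all $u_k$. They are scalars by hypothesis, and we conclude as before.
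\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
Suppose first that $M$ is properly infinite. Lemma \ref{lem:infinite} gives a rigid
family in $N:=M$. By repeating one member if necessary, we may assume that its size
$m$ is even. Since $M\cong M_{2r}(N)$ for every $r$, Proposition \ref{prop:face}
applies.

If $M$ is of type $\mathrm{II}_1$, write $M=M_{22}(N)$ with a $\mathrm{II}_1$ factor
$N$. Then $N$ is full, because a centralising sequence $(x_n)$ in $N$ gives the
centralising sequence $(1\otimes x_n)$ in $M$. By Lemma \ref{lem:finite}, we can
apply Proposition \ref{prop:face} with $m=8$ and $r=11$. If $\psi$ is the trace of
$N$, then \eqref{eq:Aphi} becomes $\varphi=\tau(C\,\cdot\,)$ with
\begin{equation}\label{eq:C}
C=2\,G^{1/2}\Big(\sum_{j=0}^{r-1}\bar\zeta_j\,\iota_j^+(\iota_j^+)^*\Big)G^{1/2}\in M .
\end{equation}
This proves the theorem, and with it Theorem \ref{thm:main}.
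\end{proof}

The same construction shows that the closures in Theorem \ref{thm:main} cannot be
omitted.

\begin{corollary}\label{cor:boundary}
Every infinite-dimensional factor has a $C$-numerical range which is not convex. If
the factor is not full, such a range is not closed.
\end{corollary}

\begin{proof}
Write $M=M_{10}(N)$. By Proposition \ref{prop:face}(c) with $m=2$, it suffices to
find two unitaries with trivial commutant in $N$. If $N$ is properly infinite, we
use Wogen's theorem. If $N$ is of type $\mathrm{II}_1$, it contains a copy of $R$
with trivial relative commutant \cite{popa}, and $R$ is generated by two unitaries.
The last assertion follows from Theorem \ref{thm:main}(d).
\end{proof}

We finish by comparing the two alternatives for $m=2$, where $A$ and $C$ are
$(10\times10)$-matrices over $N$.

\begin{example}\label{ex:2}
Let $N$ be a $\mathrm{II}_1$ factor generated by unitaries $u_1,u_2$, and let
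\[
G=1+\varepsilon
\begin{bmatrix}
0&I&I&I&I\\
I&0&J&u_1I&u_2I\\
I&J^*&0&0&0\\
I&u_1^*I&0&0&0\\
I&u_2^*I&0&0&0
\end{bmatrix}\in M:=M_{10}(N).
\]
Define $A$ and $C$ by \eqref{eq:Aphi} and \eqref{eq:C} with $r=5$ and small
$\varepsilon$. By Proposition \ref{prop:face}(c), the range $W_M(C,A)$ meets its
supporting line $\Re z=1$ exactly in $1\pm\ri\varepsilon$. Its shape near this line
depends on the relations between $u_1$ and $u_2$.

Suppose that $u_1u_2=\e^{2\pi\ri\theta}u_2u_1$ with $\theta$ irrational. Then
$M\cong R$. By Theorem \ref{thm:main}, the range contains the relative interior of
its convex hull, and its closure contains the whole segment from
$1-\ri\varepsilon$ to $1+\ri\varepsilon$.

Suppose instead that $u_1,u_2$ are the canonical generators of the free group
factor $L(\mathbb F_2)$. The estimate of Murray and von Neumann \cite{mvn} bounds
$\|x-\tau(x)1\|_2$ by a constant multiple of $\max_k\|[x,u_k]\|_2$, so the family is
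rigid. Hence the range misses an entire disc around the midpoint $1$ of that
segment.
\end{example}

\section{Conclusions}\label{sec:4}

Among infinite-dimensional factors with separable predual, the Toeplitz--Hausdorff
theorem holds for the closures of all $C$-numerical ranges exactly in the non-full
ones. There it extends to joint ranges of any finite dimension, and only relative
boundary points of the convex hull can be missed. In a full factor, one operator
and one normal functional suffice to violate it. In particular, property $\Gamma$
can be read off from the planar sets $\{\tau(CU^*AU)\mid U\in U(M)\}$, although
convexity for self-adjoint $C$ makes no distinction between $\mathrm{II}_1$
factors.

Our results concern all ranges in a given factor at once. They do not describe the
individual operators in a full factor whose ranges all have convex closure, nor how
far from convex a range in such a factor can be. Moreover, Lemma \ref{lem:mix} uses
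normality of the functionals. The corresponding question for general bounded
functionals, raised for $B(\mathcal H)$ in \cite{dve}, is not treated here.

\appendix
\section{Two Auxiliary Lemmas}

The first lemma is a standard property of centralising sequences, cf.\
\cite{connes}. We prove it because multiplication of strongly convergent sequences
requires some care in the absence of a trace.

\begin{lemma}\label{lem:A1}
Let $(p_n)$ be a centralising sequence of projections in $M$. Let $A,H,K\in M$ with
$H,K$ self-adjoint, and put $L_n:=p_nHp_n+(1-p_n)K(1-p_n)$. Then
\[
\e^{-\ri L_n}A\e^{\ri L_n}-p_n\e^{-\ri H}A\e^{\ri H}-(1-p_n)\e^{-\ri K}A\e^{\ri K}
\longrightarrow0\quad\text{$*$-strongly}.
\]
\end{lemma}

\begin{proof}
Fix a faithful normal state $\psi$. Let $\mathcal A\subset\ell^\infty(\N,M)$ be the
$C^*$-algebra generated by the constant sequences and $p:=(p_n)$. Let $\mathcal I$
be the space of bounded sequences which tend to zero $*$-strongly. It is
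norm-closed, self-adjoint, and stable under multiplication by constant sequences.

For $(y_n)\in\mathcal I$, clearly $p_ny_n\to0$ strongly. Moreover,
\eqref{eq:centralising} and the Cauchy--Schwarz inequality give
\[
\psi(p_ny_n^*y_np_n)=\psi(p_ny_n^*y_n)+o(1)\longrightarrow0 ,
\]
so $y_np_n\to0$ strongly. The same applies to $(y_n^*)$. Hence $\mathcal I$ is
stable under multiplication by $p$ on either side, and $\mathcal A\cap\mathcal I$
is a closed ideal of $\mathcal A$.

For $x\in M$ put $y_n:=[p_n,x]$. Applying \eqref{eq:centralising} first to
$\psi(\,\cdot\,x)$ and then to $\psi$, we find
\[
\psi(y_n^*p_nx)=\psi(p_ny_n^*x)+o(1)=\psi(y_n^*xp_n)+o(1).
\]
Thus $\psi(y_n^*y_n)\to0$. Replacing $x$ by $x^*$ shows that $(y_n)\in\mathcal I$.
So $p$ becomes a central projection in $\mathcal A/(\mathcal A\cap\mathcal I)$. In
this quotient, the sequence $(\e^{\ri L_n})$ equals
$p\,\e^{\ri H}+(1-p)\e^{\ri K}$, and the assertion follows.
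\end{proof}

\begin{lemma}\label{lem:A2}
Let $F$ and $\mathcal F(Y)$ be as in Subsection \ref{subsec:main}. Let
$H_0,\dots,H_m\in M$ be self-adjoint, and let $t_0,\dots,t_m\geq0$ be continuous
functions on $Y$ with sum $1$. Then the map $y\mapsto\sum_it_i(y)F(H_i)$ lies in
the closed convex hull of $\mathcal F(Y)$.
\end{lemma}

\begin{proof}
Divide $[0,1]$ into consecutive intervals $I_0(y),\dots,I_m(y)$ of lengths
$t_0(y),\dots,t_m(y)$. For $n\geq1$ and $l=1,\dots,n$, define the continuous maps
\[
s_{li}(y):=n\cdot\operatorname{length}
\Big(I_i(y)\cap\Big[\frac{l-1}n,\frac ln\Big]\Big),\qquad
K_l(y):=\sum_{i=0}^ms_{li}(y)H_i .
\]
Then $\sum_is_{li}=1$ and $\frac1n\sum_ls_{li}=t_i$. For fixed $y$, all but at most
$m$ of the intervals $[(l-1)/n,l/n]$ lie in a single $I_i(y)$. For those $l$ we
have $F(K_l(y))=\sum_is_{li}(y)F(H_i)$. Therefore
\[
\Big|\frac1n\sum_{l=1}^nF(K_l(y))-\sum_{i=0}^mt_i(y)F(H_i)\Big|
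\leq\frac{2m}n\,\sup|F|
\]
for all $y\in Y$. Since $F$ is bounded, the claim follows as $n\to\infty$.
\end{proof}

\end{document}
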